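\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{example}[thrm]{Example}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\conv}{conv}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\title{On the Hodge numbers of toric complete intersections}
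\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give closed formulas for the Hodge numbers $h^{0,q}$ and $h^{1,q}$ of a general
complete intersection of nef divisors in a projective simplicial toric variety.
The number of equations is arbitrary, and the divisors need not be ample or big.
Every term is the dimension of a space attached to a toric divisor or to a
subsystem of the equations. The formulas come from a decoupling theorem, which splits
the relevant cohomology of the open torus part into a direct sum over subsystems.
Applied to Calabi-Yau varieties, they solve the problem, left open by Batyrev-Borisov,
Kreuzer and Doran-Novoseltsev, of extending Batyrev's hypersurface formulas, together
with their geometric meaning, to all nef-partitions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a lattice of rank $d$ with torus $T=\Hom(M,\C^*)$, and let
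$\cP=(P_1,\dots,P_r)$ be a collection of lattice polytopes in $M_{\mathbb R}$.
Let $X$ be a projective simplicial toric variety whose fan $\Sigma$ refines the normal
fan of every $P_i$. Each $P_i$ defines a basepoint-free line bundle $L_i$ on $X$, whose
sections are the Laurent polynomials supported in $P_i$. General sections
$f_1,\dots,f_r$ cut out a subvariety
\[
Y=\{f_1=\dots=f_r=0\}\subset X,
\]
which is empty or of pure dimension $n=d-r$. It has only quotient singularities, so its
rational cohomology is pure and satisfies Poincar\'e duality. We write $\Sigma(1)$ for
the set of primitive ray generators and $D_v$ for the toric divisor of $v\in\Sigma(1)$.
For a lattice polytope $P$, let $\ell(P)$ and $\ell^*(P)$ be the numbers of lattice
points in $P$ and in its relative interior. In particular $\ell^*(\text{point})=1$.

For Calabi-Yau hypersurfaces, the Hodge numbers $h^{1,q}$ can be read off from the
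polytope. The best known case is the following \cite{Bat}.

\begin{thrm}[Batyrev]\label{batyrev}
Let $r=1$ and $d\geq4$. Suppose that $P_1$ is reflexive with polar $P^\circ$, and that
$\Sigma$ is the fan over a triangulation of $\partial P^\circ$ using all lattice points. Then
\[
h^{1,1}(Y)=\ell(P^\circ)-d-1-\sum_{\codim\Theta=1}\ell^*(\Theta)
+\sum_{\codim\Theta=2}\ell^*(\Theta)\,\ell^*(\Theta^\vee),
\]
where $\Theta$ runs over faces of $P^\circ$ and $\Theta^\vee$ is the dual face of $P_1$.
\end{thrm}

Each term has a meaning. One counts the toric divisors modulo $d$ linear relations,
discards those which miss $Y$, and corrects for those which meet $Y$ in several components.

The extension to complete intersections was taken up by Batyrev and Borisov \cite{BB1}.
For the Calabi-Yau varieties defined by nef-partitions, they computed $h^{0,q}$ and
$\chi(\Omega^1)$. They obtained formulas for the individual numbers $h^{1,q}$ when all
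divisors are ample on the Gorenstein Fano model, and left general formulas open.
The numbers can be computed recursively, by the algorithm of Danilov-Khovanskii \cite{DK}
or, for nef-partitions, by the generating function of \cite{BB2,BM}. As Kreuzer pointed
out, it was not known how to interpret the result in terms of individual toric divisors
\cite[\S2.2]{Kr}. Doran and Novoseltsev \cite{DN} extracted closed formulas for
threefolds defined by two equations, by a method which also applies to two equations in
higher dimension; see \cite{BJRR} for fourfolds. In \cite[\S5]{DN} they asked for formulas
in which each term has a geometric interpretation, and for a closed expression for the
toric part of $h^{1,1}$.

We give such formulas for any number of equations, without a Calabi-Yau hypothesis.
The source of difficulty is that some of the equations may involve few variables.
They then define a variety of small dimension to which $Y\cap T$ maps, and the Lefschetz
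hyperplane theorem fails.

\subsection{Holomorphic forms}
For $I\subset[r]$, put $P_I=\sum_{i\in I}P_i$, with $P_\emptyset=\{0\}$, and
\[
\delta(I)=\dim P_I-|I|.
\]
We call $\cP$ \emph{admissible} if $\delta(I)\geq0$ for all $I$. By a theorem of
Bernstein, this is equivalent to $Y\neq\emptyset$; see \cite[Theorem 3.3]{BB1}.

\begin{defn}
Let $\cP$ be admissible. A subset $J\subset[r]$ is \emph{closed} if
$\delta(J')>\delta(J)$ for every $J'\supsetneq J$. We denote by $\cC_k$ the set of closed
subsets $J$ with $\delta(J)=k$.
\end{defn}

Every subset $I$ lies in a smallest closed set $\overline I$, and $\cC_0$ consists of the
single set $J_0=\overline\emptyset$ (Lemma \ref{closure}). For a closed set $J$ and an
integer $q\geq0$, define
\[
p_J=\sum_{\overline I=J}(-1)^{\delta(I)-\delta(J)}\ell^*(P_I),
\qquad g_q(\cP)=\sum_{J\in\cC_q}p_J .
\]
If $\cP$ is not admissible, we set $g_q(\cP)=0$.

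\begin{thrm}\label{h0q}
For every $q\geq0$, we have $h^{0,q}(Y)=g_q(\cP)$.
\end{thrm}

The alternating sum of these identities is Khovanskii's formula for $\chi(\cO_Y)$
\cite{Kh78}. The case $q=0$ counts the components of $Y$, which Khovanskii expressed
as a mixed volume \cite{Kh16}.

\subsection{The Hodge numbers $h^{1,q}$}
For a linear function $v$ on $M_{\mathbb R}$, let $P_i^v$ be the face of $P_i$ on which $v$
is minimal. We write $\cP^v=(P_i^v)_{i\in[r]}$ and $\cP_J^v=(P^v_i)_{i\in J}$.
For $J\in\cC_k$ with $k\geq1$, define
\begin{align*}
a_J&=\sum_{\overline I=J}(-1)^{\delta(I)-k}
 \Big(\sum_{i\in I}\ell^*(P_I+P_i)-(\dim P_J+|I|)\,\ell^*(P_I)\Big),\\
b_J&=\sum_{w}g_{k-1}(\cP_J^w),\\
\rho_J&=b_J-\sum_{J'\in\cC_{k-1},\ J'\subset J}(\dim P_J-\dim P_{J'}+1)\,p_{J'},
\end{align*}
where $w$ runs over inner normals of $P_J$, one for each facet.

\begin{thrm}\label{h1q}
Let $\cP$ be admissible. For every $q\geq1$, we have
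\begin{align*}
h^{1,q}(Y)={}&\sum_{v\in\Sigma(1)}g_{q-1}(\cP^v)
-\sum_{J\in\cC_{q-1}}(d-\dim P_J)\,p_J\\
&-\sum_{J\in\cC_q}\rho_J+\sum_{J\in\cC_{q+1}}(a_J-\rho_J).
\end{align*}
\end{thrm}

Every summand in the four sums is nonnegative. The summand of $v$ is
$h^{0,q-1}(D_v\cap Y)$. The second and third sums together give the dimension of the
kernel of the Gysin map
\[
\bigoplus_{v\in\Sigma(1)}H^{0,q-1}(D_v\cap Y)\longrightarrow H^{1,q}(Y).
\]
The second counts the relations given by characters of $T$, and $\rho_J$ counts the further
relations pulled back from the $q$-dimensional subsystem $J$. The last sum is the dimension
of the cokernel, to which the $(q+1)$-dimensional subsystem $J$ contributes $a_J-\rho_J$.

Theorem \ref{h1q} covers every nef-partition. It simplifies when $P_{[r]}$ is reflexive and
\begin{equation}\label{hollow}
\ell^*(P_I)=0\qquad\text{for }\emptyset\neq I\subsetneq[r],
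\end{equation}
as is the case for irreducible nef-partitions \cite[\S5]{BB1}. Put $c(v)=g_0(\cP^v)$.
This is the number of components of $D_v\cap Y$.

\begin{cor}\label{CY}
Suppose that $P_{[r]}$ is reflexive, that \eqref{hollow} holds and that $n\geq3$. Then
\begin{align*}
h^{1,1}(Y)&=\sum_{v\in\Sigma(1)}c(v)-d+|J_0|-\sum_{J\in\cC_1}a_J+\sum_{J\in\cC_2}(a_J-b_J),\\
h^{1,q}(Y)&=\sum_{v\in\Sigma(1)}g_{q-1}(\cP^v)-\sum_{J\in\cC_q}b_J
+\sum_{J\in\cC_{q+1}}(a_J-b_J)\qquad(2\leq q\leq n-1).
\end{align*}
In particular, if $\dim P_I\geq|I|+3$ for all $I\neq\emptyset$, then
$h^{1,1}(Y)=\sum_vc(v)-d$.
\end{cor}

For $r=1$ the last formula is Theorem \ref{batyrev}. When $X$ is a maximal projective
crepant partial resolution of the Fano model of a nef-partition, the numbers $h^{1,q}(Y)$
are the string-theoretic Hodge numbers \cite[Proposition 1.1]{BB1}.

The toric part can be identified as well. Let $h^{1,1}_{\rm tor}(Y)$ be the rank of
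$H^2(X,\Q)\to H^2(Y,\Q)$. Let $s$ be the number of $v\in\Sigma(1)$ for which $\cP^v$ is
admissible. For $J\in\cC_1$, let $s_J$ be the number of facets of $P_J$ whose inner normal
$w$ makes $\cP^w_J$ admissible.

\begin{thrm}\label{toric}
If $Y$ is nonempty and connected and $n\geq1$, then
\[
h^{1,1}_{\rm tor}(Y)=s-d+|J_0|-\sum_{J\in\cC_1}\big(s_J-|J|+|J_0|-2\big).
\]
\end{thrm}

This count is the cohomological counterpart of the description, by Shenfeld and van Handel
\cite{SvH}, of the extremals of the Alexandrov-Fenchel inequality for polytopes. The sets
$J_0$ and $J\in\cC_1$ play the role of their subcritical and critical sets. We give a short
direct proof which does not use their theorem.

\subsection{Decoupling}
After translating, we may assume that $0\in P_i$ for all $i$. Let $M_I$ be the intersection
of $M$ with the linear span of $P_I$, and let $T_I=\Hom(M_I,\C^*)$. The $f_i$ with $i\in I$
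are functions on $T_I$. They define a smooth affine variety $V_I\subset T_I$ of dimension
$\delta(I)$, and the projection $T\to T_I$ maps $V=Y\cap T$ to $V_I$. For a subvariety $U$ of
a torus $S$, put
\[
\overline H{}^k(U)=H^k(U,\C)\big/\big(H^1(S,\C)\cdot H^{k-1}(U,\C)\big).
\]
This space carries a mixed Hodge structure. All the results above come from the following one.

\begin{thrm}\label{decoupling}
Let $\cP$ be admissible. For every $k\geq0$, the pullback map
\[
\bigoplus_{J\in\cC_k}\overline H{}^k(V_J)\longrightarrow\overline H{}^k(V)
\]
is an isomorphism on $\Gr^0_F$ and on $\Gr^1_F$.
\end{thrm}

For instance, every holomorphic $k$-form on $Y$ is, in a unique way, a sum of pullbacks of
forms of top degree from the $k$-dimensional closed subsystems.

As in \cite{Kh78,BB1}, the proof starts from a Koszul resolution. The usual spectral sequence,
obtained by filtering by $|I|$, does not degenerate in general. We filter by
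$\delta(\overline I)$ instead, and show that the resulting spectral sequence degenerates. The
argument is limited to $\Gr_F^0$ and $\Gr_F^1$, and we give no formula for the Hodge numbers
which are not related to $h^{0,q}$ or $h^{1,q}$ by the symmetries of the Hodge diamond.

Section \ref{sec:decoupling} contains the proof of Theorem \ref{decoupling}. In Section
\ref{sec:hodge} we add the toric boundary and obtain Theorems \ref{h0q} and \ref{h1q}.
Section \ref{sec:app} treats Calabi-Yau varieties and the toric part, and ends with two examples.

\section{Decoupling on the torus}\label{sec:decoupling}

In this section $\cP$ is admissible. The following notation and standard facts \cite{De}
are used for the rest of the paper.
\begin{itemize}
\item Cohomology has complex coefficients unless indicated. For a mixed Hodge structure $H$,
we write $H^{p,q}=\Gr_F^p\Gr^W_{p+q}H$. The functors $H\mapsto H^{p,q}$ and $\Gr_F^p$ are exact.
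\item For a smooth variety $U$, we put $G^{p,q}(U)=\Gr_F^pH^{p+q}(U)$. If $\overline U$ is a
smooth compactification with simple normal crossing boundary $D$, then
$G^{p,q}(U)=H^q(\overline U,\Omega^p(\log D))$.
\item If $U$ is smooth, then $H^k(U)^{p,q}=0$ unless $p,q\leq k\leq p+q$. Hence $G^{0,q}(U)$
has type $(0,q)$, while $G^{1,q}(U)$ has only the types $(1,q)$ and $(1,q+1)$.
\item If $U$ is smooth and affine, then $G^{p,q}(U)=0$ for $p+q>\dim U$.
\end{itemize}

\subsection{Closed sets}
Since $\dim P_I$ is the dimension of a sum of linear spaces indexed by $I$, the function
$\delta$ is submodular:
\[
\delta(I\cup I')+\delta(I\cap I')\leq\delta(I)+\delta(I').
\]

\begin{lem}\label{closure}
The following statements hold.
\begin{enumerate}
\item Every $I\subset[r]$ lies in a smallest closed set $\overline I$, and
$\delta(\overline I)=\min_{I'\supset I}\delta(I')$.
\item If $J'\subsetneq J$ are closed, then $\delta(J')<\delta(J)$. In particular, $\cC_0=\{J_0\}$.
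\item If $J$ is closed and $I\subset J$, then $\overline I$ is also the closure of $I$ for the
subcollection $(P_i)_{i\in J}$.
\end{enumerate}
\end{lem}
\begin{proof}
By submodularity, the sets which minimize $\delta$ among the supersets of $I$ are stable under
unions. Let $\overline I$ be the largest one. It is closed. If $J\supset I$ is closed, then
$\delta(\overline I\cap J)\geq\delta(\overline I)$, and submodularity gives
$\delta(\overline I\cup J)\leq\delta(J)$. Thus $\overline I\subset J$, which proves (1).
It also shows that $\overline I$ is the largest minimizer among the supersets of $I$ inside $J$,
which proves (3). The first part of (2) is the definition of closedness for $J'$. The second
follows because $\delta(J_0)=0$ and every closed set contains $J_0$.
\end{proof}

\subsection{Logarithmic Koszul complexes}
Choose a smooth projective toric variety $\widetilde X$ whose fan refines $\Sigma$. Let $D$ be its
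toric boundary and let $Z_i\subset\widetilde X$ be the zero divisor of the section $f_i$ of $L_i$.
By Bertini's theorem, each $Z_i$ is smooth and $D+\sum_iZ_i$ has simple normal crossings. Put
$Z_I=\sum_{i\in I}Z_i$. For $p\in\{0,1\}$, consider the subsheaves
\[
\cE^p_I=\Omega^p_{\widetilde X}\big(\log(D+Z_I)\big)(-Z_I)\subset\Omega^p_{\widetilde X}(\log D).
\]
They decrease as $I$ increases. Let $\cK^p$ be the complex which has
$\bigoplus_{|I|=j}\cE_I^p$ in degree $-j$, and whose differential is the alternating sum of the
inclusions $\cE_I^p\subset\cE^p_{I\setminus i}$. Any family of subsets of $[r]$ which is stable
under taking subsets defines a subcomplex. We write $\cK^p_J$ for the subcomplex given by the
subsets of $J$.

Let $T'_J$ be the kernel of $T\to T_J$. It is a torus of dimension $d-\dim P_J$, and the zero
set of $(f_i)_{i\in J}$ in $T$ is isomorphic to $V_J\times T'_J$.

\begin{lem}\label{koszul}
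There are isomorphisms $\HH^q(\cK^p_J)\cong G^{p,q}(V_J\times T'_J)$ and
$\HH^q(\cK^p)\cong G^{p,q}(V)$. Under them, the inclusion $\cK_J^p\subset\cK^p$ induces the
restriction map.
\end{lem}
\begin{proof}
We show that restriction of forms makes $\cK_J^p$ a resolution of the sheaf $\Omega^p(\log D)$ of
the smooth variety $\bigcap_{i\in J}Z_i$. This can be checked after completing at a point $x$.
Choose coordinates adapted to $D+Z_J$, with $Z_i=\{z_i=0\}$ whenever $x\in Z_i$. For a monomial
form $\omega$ in $\Omega^p(\log D)$, let $J(\omega)$ be the set of $i\in J$ such that
$x\notin Z_i$ or $\omega$ involves $z_i$ or $dz_i$. The completion of $\cE^p_I$ consists of the
series in those $\omega$ with $I\subset J(\omega)$. Hence the complex is the product, over all
$\omega$, of the augmented chain complexes of the simplices with vertex sets $J(\omega)$. Such a
complex is exact unless $J(\omega)=\emptyset$. The forms with $J(\omega)=\emptyset$ are precisely
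the monomial logarithmic forms on $\bigcap_{i\in J}Z_i$ at $x$.
\end{proof}

We use the following vanishing theorem \cite[Theorem 2.5]{BB1}. If $L$ is a basepoint-free line
bundle with polytope $P$ on a projective toric variety, then $H^q(L^{-1})$ vanishes for
$q\neq\dim P$ and has dimension $\ell^*(P)$ for $q=\dim P$.

\begin{lem}\label{terms}
We have $H^q(\cE_I^p)=0$ for $q<\dim P_I-p$. Moreover,
\begin{align*}
\chi(\cE^0_I)&=(-1)^{\dim P_I}\ell^*(P_I),\\
\chi(\cE^1_I)&=(-1)^{\dim P_I-1}\Big(\sum_{i\in I}\ell^*(P_I+P_i)-(d+|I|)\,\ell^*(P_I)\Big).
\end{align*}
\end{lem}
\begin{proof}
For $p=0$, apply the vanishing theorem to $\cE_I^0=\cO(-Z_I)$. For $p=1$, the sheaf
$\Omega^1(\log D)$ is trivial of rank $d$, and there are exact sequences
\begin{gather*}
0\to\cO(-Z_I)^{\oplus d}\to\cE^1_I\to\bigoplus_{i\in I}\cO_{Z_i}(-Z_I)\to0,\\
0\to\cO(-Z_I-Z_i)\to\cO(-Z_I)\to\cO_{Z_i}(-Z_I)\to0,
\end{gather*}
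the first given by residues. Since $\dim(P_I+P_i)=\dim P_I$ for $i\in I$, both $\cO(-Z_I)$ and
$\cO(-Z_I-Z_i)$ have cohomology only in degree $\dim P_I$. The assertions follow.
\end{proof}

\subsection{The filtration by closed sets}
Let $\cF^p_k\subset\cK^p$ be the subcomplex given by the sets $I$ with $\delta(\overline I)\leq k$.
For $J\in\cC_k$, put
\[
\cN^p_J=\cK^p_J\big/\big(\cK_J^p\cap\cF^p_{k-1}\big).
\]
By Lemma \ref{closure}, the terms of $\cN^p_J$ are the $\cE^p_I$ with $\overline I=J$. If
$I'\subset I$ and $\delta(\overline{I'})=\delta(\overline I)$, then $\overline{I'}=\overline I$ by
the same lemma. Therefore we have a decomposition of complexes
\begin{equation}\label{graded}
\cF^p_k/\cF^p_{k-1}=\bigoplus_{J\in\cC_k}\cN^p_J.
\end{equation}

\begin{prop}\label{pieces}
Let $J\in\cC_k$ and $p\in\{0,1\}$.
\begin{enumerate}
\item $\HH^q(\cN^p_J)=0$ unless $k-p\leq q\leq k$.
\item The map $\HH^q(\cK_J^p)\to\HH^q(\cN_J^p)$ is surjective for all $q$, and bijective for $q=k$.
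\end{enumerate}
\end{prop}
\begin{proof}
If $\overline I=J$, then $\delta(I)\geq k$. By Lemma \ref{terms}, the sheaf $\cE_I^p$ placed in
degree $-|I|$ has hypercohomology only in degrees at least $\delta(I)-p\geq k-p$. Hence
$\HH^q(\cN_J^p)=0$ for $q<k-p$.

For the remaining assertions we use induction on $k$. The complex $\cK_J^p\cap\cF_{k-1}^p$ is zero
if $k=0$. In general it is an iterated extension of the complexes $\cN^p_{J'}$ with $J'\subsetneq J$
closed. By induction, it has no hypercohomology in degrees $\geq k$. So the map in (2) is bijective
for $q\geq k$ and surjective for $q=k-1$. For $q<k-1$ its target is zero, because $p\leq1$. This
proves (2).

Finally, $H^j(T'_J)$ has type $(j,j)$, so the K\"unneth formula and Lemma \ref{koszul} give
\begin{equation}\label{kunneth}
\begin{aligned}
\HH^q(\cK^0_J)&=G^{0,q}(V_J),\\
\HH^q(\cK^1_J)&=G^{1,q}(V_J)\oplus\big(G^{0,q}(V_J)\otimes H^1(T'_J)\big).
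\end{aligned}
\end{equation}
These spaces vanish for $q>k=\dim V_J$. Together with (2), this finishes the proof of (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{decoupling}]
We have $\cK_J^p\subset\cF_k^p$ for $J\in\cC_k$. By \eqref{graded} and Proposition \ref{pieces}(2),
the long exact sequences of the filtration therefore break into short exact sequences
\begin{equation}\label{short}
0\to\HH^q(\cF^p_{k-1})\to\HH^q(\cF^p_k)\to\bigoplus_{J\in\cC_k}\HH^q(\cN^p_J)\to0 .
\end{equation}
By Proposition \ref{pieces}(1), the last term is zero unless $q\leq k\leq q+p$. Using also the
bijectivity in Proposition \ref{pieces}(2), we see that the inclusions induce isomorphisms
\begin{equation}\label{bottom}
\bigoplus_{J\in\cC_q}\HH^q(\cK^p_J)\cong\HH^q(\cF^p_q),
\qquad\HH^q(\cF^p_{q+p})\cong\HH^q(\cK^p).
\end{equation}

\medskip\noindent\textbf{Case 1: $p=0$.}
By \eqref{kunneth} and \eqref{bottom}, pullback gives
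\begin{equation}\label{forms}
\bigoplus_{J\in\cC_q}G^{0,q}(V_J)\cong G^{0,q}(V).
\end{equation}
The first cohomology of a torus lies in $F^1$, so passing from $H^q$ to $\overline H{}^q$ does not
change $\Gr_F^0$. This proves the assertion for $\Gr^0_F$.

\medskip\noindent\textbf{Case 2: $p=1$.}
Let $J\in\cC_q$. Since $V_J$ is affine of dimension $q$, we have $G^{1,q}(V_J)=0$. Thus
\eqref{kunneth} gives
\begin{equation}\label{characters}
\HH^q(\cK^1_J)=G^{0,q}(V_J)\otimes H^1(T'_J)=H^1(T)\cdot G^{0,q}(V_J\times T'_J).
\end{equation}
By \eqref{bottom} and \eqref{forms}, the subspace $\HH^q(\cF^1_q)$ of $G^{1,q}(V)$ is therefore
$H^1(T)\cdot G^{0,q}(V)$. The quotient by this subspace is $\Gr^1_F\overline H{}^{q+1}(V)$. Hence
\eqref{short} with $k=q+1$ gives
\begin{equation}\label{top}
\Gr_F^1\overline H{}^{q+1}(V)\cong\bigoplus_{J\in\cC_{q+1}}\HH^q(\cN^1_J).
\end{equation}
Now fix $J\in\cC_{q+1}$, and apply \eqref{top} to the subcollection $(P_i)_{i\in J}$ on the same
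variety $\widetilde X$. By Lemma \ref{closure}, its only closed set with $\delta=q+1$ is $J$, and
the complex $\cN^1_J$ is unchanged. Consequently
\[
\Gr_F^1\overline H{}^{q+1}(V_J)=\Gr^1_F\overline H{}^{q+1}(V_J\times T'_J)\cong\HH^q(\cN_J^1).
\]
By Lemma \ref{koszul}, pullback to $V$ corresponds to the inclusion of this summand in \eqref{top}.
As $\Gr_F^1H^0=0$, the assertion holds in all degrees.
\end{proof}

The same argument gives the dimensions that we need.

\begin{cor}\label{dimensions}
The following statements hold.
\begin{enumerate}
\item For $J\in\cC_k$, we have $\dim G^{0,k}(V_J)=p_J$. Hence $\dim G^{0,q}(V)=g_q(\cP)$.
\item The subspace $H^1(T)\cdot G^{0,q}(V)$ of $G^{1,q}(V)$ has type $(1,q+1)$ and dimension
$\sum_{J\in\cC_q}(d-\dim P_J)p_J$.
\item For $J\in\cC_k$ with $k\geq1$, we have $\dim\Gr^1_F\overline H{}^k(V_J)=a_J$.
\end{enumerate}
\end{cor}
\begin{proof}
The only hypercohomology of $\cN^0_J$ is $G^{0,k}(V_J)$, in degree $k$. Its dimension is
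\[
(-1)^k\sum_{\overline I=J}(-1)^{|I|}\chi(\cE^0_I)=p_J
\]
by Lemma \ref{terms}. With \eqref{forms} this gives (1). In (2), the type is that of a product of
classes of types $(1,1)$ and $(0,q)$, and the dimension is given by \eqref{bottom} and
\eqref{characters}. For (3), work with the collection $(P_i)_{i\in J}$ in the lattice $M_J$, so
that $d=\dim P_J$ and $T'_J$ is trivial. Then $\HH^k(\cN_J^1)=0$ by \eqref{characters}. So the only
hypercohomology of $\cN^1_J$ is $\Gr_F^1\overline H{}^k(V_J)$, in degree $k-1$. By Lemma
\ref{terms}, its dimension is
\[
(-1)^{k-1}\sum_{\overline I=J}(-1)^{|I|}\chi(\cE_I^1)=a_J.\qedhere
\]
\end{proof}

\section{Hodge numbers}\label{sec:hodge}

We now pass from $V$ to $Y$. For $v\in\Sigma(1)$, let $O_v$ be the open orbit in $D_v$, and put
$V^v=Y\cap O_v$. This is the zero set in the torus $O_v$ of the initial parts $f_i^v$, which are
general Laurent polynomials supported in the faces $P_i^v$. By Bertini's theorem, $Y$ meets every
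torus orbit transversally. In particular, $V^v$ is smooth and dense in $D_v\cap Y$.

\subsection{The toric boundary}
The next lemma is the usual Gysin sequence. We include the argument since $Y$ may be singular.

\begin{lem}\label{gysin}
Restriction gives $H^{0,q}(Y)\cong G^{0,q}(V)$ for all $q$. For $q\geq1$, there is an exact sequence
\[
0\to H^q(V)^{1,q}\to\bigoplus_{v\in\Sigma(1)}G^{0,q-1}(V^v)\to H^{1,q}(Y)\to H^{q+1}(V)^{1,q}\to0 .
\]
\end{lem}
\begin{proof}
Let $B=Y\setminus V$, and consider the exact sequence of mixed Hodge structures
\[
\cdots\to H^k_B(Y)\to H^k(Y)\to H^k(V)\to H_B^{k+1}(Y)\to\cdots.
\]
As $Y$ is a compact rational homology manifold, $H^k_B(Y)^{p,q}$ is dual to
$H^{2n-k}(B)^{n-p,n-q}$. The compactly supported cohomology of a variety of dimension $m$ has only
types $(i,j)$ with $i,j\leq m$. Since $\dim B\leq n-1$, we get $H^k_B(Y)^{0,q}=0$, and the first
assertion follows.

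The complement of $\bigsqcup_vV^v$ in $B$ has dimension at most $n-2$. Hence
\[
H^{2n-k}(B)^{n-1,n-q}=\bigoplus_vH^{2n-k}_c(V^v)^{n-1,n-q}.
\]
Poincar\'e duality on $V^v$ now gives $H^k_B(Y)^{1,q}\cong\bigoplus_vH^{k-2}(V^v)^{0,q-1}$. This
space vanishes unless $k=q+1$, and so does $H^k(Y)^{1,q}$. Taking components of type $(1,q)$ in the
long exact sequence proves the second assertion.
\end{proof}

\subsection{The formulas}

\begin{proof}[Proof of Theorem \ref{h0q}]
If $\cP$ is not admissible, then $Y$ is empty. Otherwise, combine Lemma \ref{gysin} with
Corollary \ref{dimensions}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{h1q}]
For $J\in\cC_k$ with $k\geq1$, put $r_J=\dim\overline H{}^k(V_J)^{1,k}$. By Corollary
\ref{dimensions}(3), we have $\dim\overline H{}^k(V_J)^{1,k-1}=a_J-r_J$. The map in Theorem
\ref{decoupling} is a morphism of mixed Hodge structures, so it is an isomorphism on each component
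of type $(1,j)$. Together with Corollary \ref{dimensions}(2), this gives
\begin{align*}
\dim H^{q+1}(V)^{1,q}&=\sum_{J\in\cC_{q+1}}(a_J-r_J),\\
\dim H^q(V)^{1,q}&=\sum_{J\in\cC_{q-1}}(d-\dim P_J)\,p_J+\sum_{J\in\cC_q}r_J.
\end{align*}
Moreover $\dim G^{0,q-1}(V^v)=g_{q-1}(\cP^v)$. This is Corollary \ref{dimensions}(1) if $\cP^v$ is
admissible, and otherwise $V^v$ is empty. Lemma \ref{gysin} now yields the formula of the theorem
with $r_J$ in place of $\rho_J$.

It remains to show that $r_J=\rho_J$. Apply the formula just proved, with $q=k$, to the collection
$(P_i)_{i\in J}$ in the lattice $M_J$, and to a smooth projective fan $\Sigma_J$ refining the normal
fan of $P_J$. Let $Y_J$ be the resulting compactification of $V_J$. By Lemma \ref{closure}(3), we get
\[
h^{1,k}(Y_J)=\sum_{w\in\Sigma_J(1)}g_{k-1}(\cP^w_J)-\sum_{J'}(\dim P_J-\dim P_{J'})\,p_{J'}-r_J,
\]
where $J'$ runs over the members of $\cC_{k-1}$ contained in $J$. If $w$ is not a facet normal of
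$P_J$, then $\dim P_J^w-|J|\leq k-2$. In that case $\cP_J^w$ is either not admissible or has no
closed set with $\delta=k-1$, so $g_{k-1}(\cP_J^w)=0$. Thus the first sum equals $b_J$. On the other
hand $\dim Y_J=k$, so Poincar\'e duality, Hodge symmetry and Theorem \ref{h0q} give
\[
h^{1,k}(Y_J)=h^{0,k-1}(Y_J)=\sum_{J'}p_{J'}.
\]
Comparing the two expressions, we obtain $r_J=\rho_J$.
\end{proof}

The proof also establishes the interpretation of the four sums given after Theorem \ref{h1q}.

\section{Geometric applications}\label{sec:app}

\subsection{Calabi-Yau complete intersections}

\begin{proof}[Proof of Corollary \ref{CY}]
By \eqref{hollow}, only $I=\emptyset$ and $I=[r]$ contribute to the numbers $p_J$. Hence $p_{J_0}=1$,
and $p_J=0$ whenever $0<\delta(J)<n$. It follows that $\rho_J=b_J$ for $\delta(J)\geq2$. It also
follows that the second sum in Theorem \ref{h1q} equals $d-|J_0|$ for $q=1$, and vanishes for
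$2\leq q\leq n-1$. If $J\in\cC_1$, then $a_J-\rho_J=\dim H^1(V_J)^{1,0}$ is the genus $p_J=0$ of the
curve $V_J$. So $\rho_J=a_J$. Substituting in Theorem \ref{h1q} gives the two formulas. Under the last
hypothesis, $J_0$, $\cC_1$ and $\cC_2$ are empty.
\end{proof}

We can also say where all divisor classes come from.

\begin{cor}
Under the hypotheses of Corollary \ref{CY}, the quotient of $H^2(Y,\Q)$ by the classes of the
components of the divisors $D_v\cap Y$ is
\[
\bigoplus_{J\in\cC_2}W_2H^2(V_J,\Q).
\]
The summand of $J$ has dimension $a_J-b_J$, and is spanned by classes of curves on the surface $V_J$.
\end{cor}
\begin{proof}
We have $p_J=0$ for $J\in\cC_2$. So $h^{0,2}$ vanishes for $Y$ and for smooth compactifications of
the surfaces $V_J$, and all the spaces in the statement have type $(1,1)$. The decomposition and the
dimensions follow from Lemma \ref{gysin}, Theorem \ref{decoupling} and the proof of Theorem \ref{h1q}.
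The last assertion is the Lefschetz theorem on $(1,1)$-classes.
\end{proof}

\subsection{The toric part}

\begin{proof}[Proof of Theorem \ref{toric}]
For $q=1$, the direct sum in Lemma \ref{gysin} is the space of functions on the set of components of
$\bigsqcup_vV^v$. The kernel of its map to $H^{1,1}(Y)$ is the space $R\cong H^1(V)^{1,1}$ of residues
of logarithmic $1$-forms. Let $C$ be the subspace of functions which are constant on each $V^v$. It has
dimension $s$. The classes of the $D_v$ span $H^2(X)$, and $Y$ meets $O_v$ transversally. Hence
\[
h^{1,1}_{\rm tor}(Y)=s-\dim(R\cap C).
\]

Since $Y$ is connected, $p_{J_0}=1$. By Corollary \ref{dimensions}(2), the characters of $T$ span a
subspace $R_0\subset R\cap C$ of dimension $d-|J_0|$.

Let $J\in\cC_1$. The curve $V_J$ is connected, by Corollary \ref{dimensions}(1) applied to
$(P_i)_{i\in J}$. Its punctures fall into $s_J$ nonempty groups $V_J^w\subset O_w$, one for each
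primitive facet normal $w$ of $P_J$ with $\cP^w_J$ admissible. No other ray contributes, since its
initial system has more equations than variables. The residues of logarithmic forms on $V_J$ form the
space $R_J$ of functions on the punctures with sum zero. Write
\[
R_J=R'_J\oplus R''_J,
\]
where the functions in $R'_J$ are constant on each group, and those in $R''_J$ have sum zero on each
group. Then $\dim R'_J=s_J-1$. The characters of $T_J$ span a subspace $R_{J,0}\subset R'_J$ of
dimension $\dim P_J-|J_0|=|J|+1-|J_0|$. By Theorem \ref{decoupling}, pullback gives
\[
\bigoplus_{J\in\cC_1}R_J/R_{J,0}\cong R/R_0 .
\]
Therefore $R=R'\oplus R''$, where $R'$ is spanned by $R_0$ and the pullbacks of the $R'_J$, and $R''$
is spanned by the pullbacks of the $R''_J$. Moreover,
\[
\dim R'=d-|J_0|+\sum_{J\in\cC_1}\big(s_J-|J|+|J_0|-2\big).
\]
It remains to prove that $R\cap C=R'$.

Fix $v$ with $V^v\neq\emptyset$ and fix $J\in\cC_1$. Let $\overline v$ be the restriction of $v$ to
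$M_J$. If $\overline v=0$, then forms pulled back from $V_J$ are regular along $V^v$. Otherwise write
$\overline v=\lambda w$ with $w$ primitive and $\lambda>0$. The projection extends to a map
$T\cup O_v\to T_J\cup O_w$, which pulls back $O_w$ to $\lambda O_v$ and sends $V^v$ to $V_J^w$. By
transversality, the residue of a pulled back form along a component of $V^v$ is $\lambda$ times its
residue at the image point. This shows that $R'\subset C$.

In the second case, all fibers of $V^v\to V_J^w$ have the same number of components. Indeed, the fiber
over a point $x$ is cut out by the $f_i^v$ with $i\notin J$ in the fiber of $O_v\to O_w$ over $x$.
Translation by an element of $T$ carries the latter to the fiber over the identity, and acts by an
automorphism on the space of coefficients of $(f_i)_{i\notin J}$. These coefficients are independent of
the finite set $V_J^w$. So, for general coefficients, all the fibers are general members of one family.

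Consequently, every function in $R''$ has sum zero over the components of each $V^v$. Hence
$R''\cap C=0$, and $R\cap C=R'$ as desired.
\end{proof}

\subsection{Examples}
We finish with two nef-partitions into four parts, none of which is big. The values of $h^{1,1}$ are
known in both cases, and serve as checks. We write $\Delta_m$ for the unimodular $m$-simplex.

\begin{example}
In $X=\mathbb P^1\times\mathbb P^3\times\mathbb P^3$, take equations of multidegrees
\[
(0,2,0),\quad(1,2,0),\quad(0,0,2),\quad(1,0,2).
\]
Then $Y$ is a fiber product of two rational elliptic surfaces. Here $J_0$ and $\cC_1$ are empty, and
$\cC_2=\{\{1,2\},\{3,4\}\}$. The sets with closure $J=\{1,2\}$ are $\{1\}$, $\{2\}$ and $\{1,2\}$, so
\begin{align*}
a_J&=\ell^*(4\Delta_3)-\ell^*(2\Delta_1\times4\Delta_3)
+\ell^*(\Delta_1\times6\Delta_3)+\ell^*(2\Delta_1\times6\Delta_3)\\
&=1-1+0+10=10.
\end{align*}
The two facets of $P_J$ coming from $\mathbb P^1$ give $b_J=2$. All ten rays have $c(v)=1$. Hence
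$h^{1,1}(Y)=10-7+8+8=19$ and $h^{1,1}_{\rm tor}(Y)=3$. The sixteen non-toric classes come from the two
surfaces, and no toric divisor splits.
\end{example}

\begin{example}
For the mirror of the intersection of four quadrics in $\mathbb P^7$, we have $M=\Z^8/\Z(1,\dots,1)$ and
$P_i=\conv(0,e_{2i-1},e_{2i})$ for $1\leq i\leq4$. Now $\cC_1$ consists of the singletons and $\cC_2$ of
the pairs. We have $a_J=0$ for both, and $b_J=0$ for the pairs. The rays are the $140$ nonzero vectors
\[
v=m-e^*_{2i-1}-e^*_{2i},\qquad m\in\Z^8_{\geq0},\quad |m|=2.
\]
The collection $\cP^v$ is admissible exactly when $m_{2i-1}=m_{2i}=0$ and $m\neq e_{2j-1}^*+e^*_{2j}$ for
all $j$. In that case the initial system is linear in suitable coordinates, so $c(v)=1$. There are
$4\cdot18=72$ such rays. Hence $h^{1,1}(Y)=h^{1,1}_{\rm tor}(Y)=72-7=65$.
\end{example}

\begin{thebibliography}{BJRR12}

\bibitem[Bat94]{Bat} V.~V. Batyrev, \emph{Dual polyhedra and mirror symmetry for Calabi-Yau
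hypersurfaces in toric varieties}, J. Algebraic Geom. \textbf{3} (1994), 493--535.

\bibitem[BB96a]{BB1} V.~V. Batyrev and L.~A. Borisov, \emph{On Calabi-Yau complete intersections in
toric varieties}, Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 39--65;
arXiv:alg-geom/9412017.

\bibitem[BB96b]{BB2} V.~V. Batyrev and L.~A. Borisov, \emph{Mirror duality and string-theoretic Hodge
numbers}, Invent. Math. \textbf{126} (1996), 183--203.

\bibitem[BJRR10]{BJRR} R.~Blumenhagen, B.~Jurke, T.~Rahn and H.~Roschy, \emph{Cohomology of line
bundles: applications}, arXiv:1010.3717.

\bibitem[BM03]{BM} L.~A. Borisov and A.~R. Mavlyutov, \emph{String cohomology of Calabi-Yau
hypersurfaces via mirror symmetry}, Adv. Math. \textbf{180} (2003), 355--390.

\bibitem[DK87]{DK} V.~I. Danilov and A.~G. Khovanskii, \emph{Newton polyhedra and an algorithm for
computing Hodge-Deligne numbers}, Math. USSR-Izv. \textbf{29} (1987), 279--298.

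\bibitem[Del71]{De} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971),
5--57; \emph{III}, ibid. \textbf{44} (1974), 5--77.

\bibitem[DN09]{DN} C.~F. Doran and A.~Y. Novoseltsev, \emph{Closed form expressions for Hodge numbers
of complete intersection Calabi-Yau threefolds in toric varieties}, arXiv:0907.2701.

\bibitem[Kho78]{Kh78} A.~G. Khovanskii, \emph{Newton polyhedra and the genus of complete
intersections}, Funct. Anal. Appl. \textbf{12} (1978), 38--46.

\bibitem[Kho16]{Kh16} A.~G. Khovanskii, \emph{Newton polytopes and irreducible components of complete
intersections}, Izv. Math. \textbf{80} (2016), 263--284.

\bibitem[Kre06]{Kr} M.~Kreuzer, \emph{Toric geometry and Calabi-Yau compactifications},
arXiv:hep-th/0612307.

\bibitem[SvH23]{SvH} Y.~Shenfeld and R.~van Handel, \emph{The extremals of the Alexandrov-Fenchel
inequality for convex polytopes}, Acta Math. \textbf{231} (2023), 89--204.

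\end{thebibliography}

\end{document}
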